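\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{First}{Theorem \ref{T:universal}}
\newtheorem*{Second}{Theorem \ref{T:lower}}
\newtheorem*{Third}{Theorem \ref{T:real}}
\newtheorem*{Fourth}{Theorem \ref{T:euclid}}
\newtheorem*{Fifth}{Theorem \ref{T:trees}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem{Qu}[Thm]{Question}
\newtheorem{Ex}[Thm]{Example}

\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\diam}{diam}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}
\title{Universal spaces for polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Papasoglu \cite{P} asked whether all metric spaces of growth $O(r^k)$ embed coarsely in one space of asymptotic dimension $k$ and growth $O(r^k)$. We construct a graph of asymptotic dimension $k$ and growth $r^k(\log r)^{O(1)}$ in which they all embed. We prove that growth $O(r^k)$ is impossible, even for graphs with a fixed growth constant.

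We also embed every space of growth $O(r^k)$ coarsely in $\R^{2k+1}$ and in a product of $k+1$ binary trees. Both numbers are optimal.
\end{abstract}
\maketitle

\section{Introduction}

Every compact metric space of dimension $k$ embeds in $\R^{2k+1}$, and even in a single compactum of dimension $k$, the Menger space. We study the corresponding statements for Gromov's asymptotic dimension \cite{Gr}.

Recall that $\asdim X\le k$ means that for each $s\ge1$ there is a cover of $X$ by sets of diameter at most some $D(s)$, no $k+2$ of which meet one $s$-ball. Requiring $D(s)=O(s)$ defines the \textit{asymptotic Assouad--Nagata dimension}. A map $F$ is a \textit{coarse embedding} if $d(Fx,Fy)$ lies between two nondecreasing functions of $d(x,y)$ that tend to infinity.

Dranishnikov and Zarichnyi \cite{DZ} found a separable space of asymptotic dimension $k$ containing coarse copies of all proper spaces of that dimension (see also \cite{BN}, \cite{DLS}). They showed that it cannot be proper. The obstruction is volume growth, so it is natural to bound the growth.

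\begin{Def}
A metric space $X$ has \textit{growth at most} $\gamma$ if distinct points are at distance at least $1$ and closed balls satisfy $|B(x,r)|\le\gamma(r)$ for all $x\in X$ and $r\ge1$.
\end{Def}

A graph is identified with its vertex set. A general metric space, such as a manifold of bounded geometry, is replaced by a net. This does not affect coarse embeddability.

Graphs of polynomial growth have finite asymptotic dimension. This was deduced by Bonamy et al.\ \cite{BBEGLPS} from the work of Krauthgamer and Lee \cite{KL}. Papasoglu \cite{P} obtained the sharp form: growth $o(r^{k+1})$ implies $\asdim\le k$. He then asked two questions about spaces of growth at most $Cr^k$. The first was whether such graphs embed coarsely in $\R^{O(k\log k)}$. The second was whether all such spaces embed in one proper space, and if so whether that space can have asymptotic dimension $k$ and growth of order $r^k$, possibly after fixing $C$.

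Bernshteyn and Yu \cite{BY} answered the first question, with dimension $O(k)$. This gives a universal space for graphs, but its dimension and its growth exponent are a large multiple of $k$. Our two main theorems answer the second question. Throughout, $k\ge1$ is an integer.

\begin{First}
There is a graph $U_k$ of growth $O(r^k(\log 2r)^{A})$, for some $A=A(k)$, in which every metric space of growth $O(r^k)$ embeds coarsely. Its asymptotic dimension and its asymptotic Assouad--Nagata dimension are equal to $k$.
\end{First}

\begin{Second}
There is a constant $C_k$ such that no metric space of growth $O(r^k)$ contains coarse copies of all connected graphs of growth at most $C_kr^k$.
\end{Second}

So the expected dimension and the expected growth exponent are attained together, while the exact order of growth is not. For arbitrary exponents we prove the following.

\begin{Third}
For every real $\rho\ge1$ there is a graph of polynomial growth and of asymptotic Assouad--Nagata dimension $\lfloor\rho\rfloor$ in which every metric space of growth $O(r^\rho)$ embeds coarsely.
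\end{Third}

This recovers the bound $\asdim\le\lfloor\rho\rfloor$. The embeddings cannot be quasi-isometric in general, because the spaces being embedded may have infinite asymptotic Assouad--Nagata dimension \cite{P}.

The same methods give the optimal dimension in the first question. They also apply to products of trees. Dranishnikov \cite{D} embedded spaces of bounded geometry and asymptotic dimension $k$ in products of $k+1$ locally finite trees. For hyperbolic groups Buyalo, Dranishnikov and Schroeder \cite{BDS} showed that binary trees suffice.

\begin{Fourth}
Every metric space of growth $O(r^k)$ embeds coarsely in $\R^{2k+1}$.
\end{Fourth}

\begin{Fifth}
Every metric space of growth $O(r^\rho)$ with $\rho<k+1$ embeds coarsely in the horocyclic product of $k+1$ binary trees, and hence in their direct product. In particular, for $\rho<2$ it embeds coarsely in the lamplighter group $\Z_2\wr\Z$.
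\end{Fifth}

All our embeddings start from a Lipschitz map to $\Z^k$. When the growth is $O(r^k)$, the fibres of this map meet each $r$-ball in only $(\log r)^{O(1)}$ points (Theorem \ref{T:fibres}). For $k=1$ this is a local version of Feige's bound on bandwidth \cite{F}, in which the loss is polylogarithmic in the total number of points. As in \cite{KL} and \cite{BY}, we add up random functions at different scales and use the Lov\'asz local lemma.

The graph $U_k$ consists of copies of $\Z^k$ joined along sparse periodic walls. It has just enough sheets to pull the fibres apart. Gluing sheets in this way is an idea of Laakso \cite{L}, and recovering a space from the components of the preimages of a Lipschitz map appears in work of Cheeger and Kleiner \cite{CK}. For coarsely light maps to Euclidean spaces see also Hume and Patil \cite{HP}.

Logarithms are to base $2$, and $\R^n$ carries the sup norm $|\cdot|$. An \textit{$s$-chain} is a sequence of points with consecutive distances at most $s$. The notions of \textit{$s$-connected} set and \textit{$s$-component} refer to such chains.

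\section{Lipschitz maps with small fibres.}

We use the local lemma in the following form \cite[Ch.~5]{AS}. Consider finitely many events $e$, each determined by some variables from an independent family. Write $e'\sim e$ if $e'\ne e$ and they share a variable. If there are $w_e\in(0,1)$ with $\mathbb P(e)\le w_e\prod_{e'\sim e}(1-w_{e'})$, then with positive probability no event occurs. The same conclusion holds if each event has probability at most $p$ and at most $\Delta$ neighbours, where $3p(\Delta+1)\le1$.

In this section $X$ has growth at most $Cr^\rho$, where $\rho=k+\alpha$ and $\alpha\ge0$. The constants $C_1,C_2,C_3$ depend only on $C,k,\alpha$. Our random functions use the exponential shifts of Miller, Peng and Xu \cite{MPX}.

\begin{Lem}\label{L:random}
Let $X$ be finite and $j\ge1$. There are independent random variables $\omega_z$, $z\in X$, and a random $j^{-2}$-Lipschitz map $g_j:X\to[0,2^j]^k$ with the following properties. For each $x$, the value $g_j(x)$ depends only on the $\omega_z$ with $z\in B(x,2^j)$, and it has a density bounded by $C_1j^{3k}2^{-jk}$.
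\end{Lem}

\begin{proof}
Put $r=2^j$, $N=Cr^\rho$ and $\beta=\ln(N+1)/r$. Take independent $\xi_z\in[0,r]$ with density proportional to $e^{-\beta t}$. If $S(t)=\mathbb P(\xi_z>t)$, this density equals $\beta(S(t)+1/N)$ on $[0,r]$. The function
$$\psi(x)=\max_{z\in X}\,(\xi_z-d(x,z))$$
is $1$-Lipschitz with values in $[0,r]$, and only $z\in B(x,r)$ matter. Write $S_z=S(t+d(x,z))$ for these $z$. The distribution function of $\psi(x)$ is $\prod_z(1-S_z)$, so its density is at most
$$\beta\sum_z(S_z+1/N)\prod_{z'\ne z}(1-S_{z'})\le2\beta .$$
Let the coordinates of $g_j$ be $k$ independent copies of $j^{-2}\psi$, and let $\omega_z$ consist of the $k$ copies of $\xi_z$.
\end{proof}

The next lemma is a version of Janson's inequality \cite{J}.

\begin{Lem}\label{L:janson}
Let $S$ be a finite sum of random variables with values in $[0,p]$. Suppose they can be divided into $\Delta$ classes, each consisting of independent variables. If $b\ge\Delta p$, $\mathbb ES\le\mu$ and $0<\delta\le\mu$, then
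$$\mathbb P(S\ge\mathbb ES+\delta)\le\exp(-\delta^2/(4\mu b)).$$
\end{Lem}

\begin{proof}
We may assume $b=\Delta p$. Apply H\"older's inequality to the classes and independence within each class. For $0\le t\le1$ this gives
$$\mathbb Ee^{tS/b}\le\exp((e^t-1)\mathbb ES/b)\le\exp((t\,\mathbb ES+t^2\mu)/b).$$
Now use Markov's inequality with $t=\delta/(2\mu)$.
\end{proof}

\begin{Thm}\label{T:fibres}
There is $K=K(C,k,\alpha)$ such that every finite space $X$ of growth at most $Cr^{k+\alpha}$ has a $3$-Lipschitz map $f:X\to\Z^k$ with
$$|f^{-1}(a)\cap B(x,r)|\le Kr^\alpha(\log r)^{3k+5}$$
for all $a\in\Z^k$, $x\in X$ and $r\ge2$.
\end{Thm}

\begin{proof}
Take $J\ge1$ with $2^J\ge\diam X$, and let $g_1,\dots,g_J$ be independent maps as in Lemma \ref{L:random}. We fix their values one at a time, starting from $g_J$, and put $f=\lfloor g_1+\dots+g_J\rfloor$. The sum is $2$-Lipschitz, so $f$ is $3$-Lipschitz.

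Suppose $g_{j+1},\dots,g_J$ are fixed, with sum $G_j$. Let $q_j(y,a)$ be the probability, over $g_1,\dots,g_j$, that $f(y)=a$. It vanishes unless $|a-G_j(y)|\le2^{j+1}$, and for $j\ge1$ it is at most $C_1j^{3k}2^{-jk}$. For $e=(x,n,a)$ with $1\le n\le J$ put
$$S_j(e)=\sum_{y\in B(x,2^n)}q_j(y,a),\qquad \Lambda_n=K_02^{\alpha n}n^{3k+5},$$
where $K_0$ is a large constant. We will arrange that
\begin{equation}\label{E:inv}
S_j(e)\le\Big(1+\frac1{j+1}\Big)\Lambda_n\quad\text{for all } e.
\end{equation}
For $j=0$ this implies the theorem. When $n\le j$ it holds whatever our choices, since $j^32^{n-j}\le8n^3$ and therefore
$$S_j(e)\le CC_12^{\alpha n}(j^32^{n-j})^k\le\Lambda_n.$$
In particular \eqref{E:inv} holds for $j=J$.

Assume \eqref{E:inv} for some $j\ge1$ and choose $g_j$ at random. For $e=(x,n,a)$ with $n\ge j$, the bad event is $S_{j-1}(e)>(1+1/j)\Lambda_n$. The mean of $S_{j-1}(e)$ is $S_j(e)$, and its terms are $O(j^{3k}2^{-jk})$. A greedy colouring divides $X$ into at most $C2^{\rho(j+1)}$ classes, in each of which all distances exceed $2^{j+1}$. Terms from one class are independent. We apply Lemma \ref{L:janson} with $b=C_22^{\alpha j}j^{3k}$, $\mu=2\Lambda_n$ and $\delta=\Lambda_n/(2j^2)$. The bad event has probability at most $\exp(-2u_n)$, where
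$$u_n=\frac{\Lambda_n}{64j^4b}\ge\frac{K_0n}{64C_2}.$$

Next we count dependencies. Call $y\in B(x,2^n)$ \textit{active} for $e$ if $|a-G_j(y)|\le2^{j+1}$. Other points contribute nothing to $S_{j-1}(e)$, so we keep only the finitely many $e$ with an active point. For active $y$, the probability distribution $q_j(y,\cdot)$ is supported within $2^{j+2}$ of $a$. Summing \eqref{E:inv} over that cube shows that there are at most $2(2^{j+3}+1)^k\Lambda_n$ active points. The event $e$ is determined by the $\omega_z$ with $z$ within $2^j$ of an active point. There are at most $2^{C_3j}u_n$ of these.

Conversely, if $e$ uses $\omega_z$ then $d(x,z)\le2^{n+1}$ and $|a-G_j(z)|\le2^{j+2}$. So, enlarging $C_3$, each variable is used by at most $2^{C_3n}$ events with a given $n$.

Put $w_e=\exp(-u_n)$. For $K_0$ large, the events using a given variable have total weight at most
$$\sum_{n\ge j}2^{C_3n}\exp(-K_0n/(64C_2))\le\tfrac12\,2^{-C_3j}.$$
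Since $1-w\ge\exp(-2w)$ for $0\le w\le1/2$, we get $\prod_{e'\sim e}(1-w_{e'})\ge\exp(-u_n)$. By the local lemma some value of $g_j$ avoids all the bad events. This gives \eqref{E:inv} for $j-1$.
\end{proof}

\section{Universal graphs.}

We will construct our embeddings on finite subsets, with bounds that do not depend on the subset. This suffices when the target is proper and a base point always has the same image. Indeed, exhaust the space by finite subsets and pass to a pointwise convergent subsequence.

So let $X$ be finite, of growth at most $Cr^{k+\alpha}$ with $0\le\alpha<1$, and let $x_0\in X$. Let $f$ be as in Theorem \ref{T:fibres}, translated so that $f(x_0)=0$. Fix an increasing sequence $(\sigma_i)$ of powers of $2$. The threshold $i_1$ below will be enlarged several times. It may depend on $C$, but never on $X$.

\begin{Def}
A \textit{cell of level $i$} is a set $Q=\sigma_iz+\{0,\dots,\sigma_i-1\}^k$ with $z\in\Z^k$. Its \textit{type} is $z$ modulo $3$. We write $Q^+$ for the $2\sigma_i$-neighbourhood of $Q$ in $\Z^k$, and $X_Q=f^{-1}(Q^+)$. The $\sigma_i$-components of $X_Q$ are its \textit{pieces}.
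\end{Def}

If $Q\subset Q'$ are cells, then every piece of $X_Q$ lies in a piece of $X_{Q'}$. Fix an integer $p$ with $p(1-\alpha)>k+1$ and put $R_i=\sigma_i^p$.

\begin{Lem}\label{L:pieces}
There is $i_1$ such that pieces of level $i\ge i_1$ have diameter at most $R_i$.
\end{Lem}

\begin{proof}
Otherwise a $\sigma_i$-chain in $X_Q$ starts at some $x$ and leaves $B(x,R_i)$. It has at least $\sigma_i^{p-1}$ points in this ball. But $X_Q$ has at most $(5\sigma_i)^kK\sigma_i^{p\alpha}(\log R_i)^{3k+5}$ points there, which is smaller for large $i$.
\end{proof}

We now define the graphs. Let $M$ be a positive integer, put $b_i=M2^i$, and take either
$$\text{(a)}\quad\sigma_i=2^{2^i}\qquad\text{or}\qquad\text{(b)}\quad\sigma_i=2^{2^{2^i}}.$$
Fix $i_0\ge1$ such that $3^kb_i\sigma_{i-1}\le\sigma_i/4$ for all $i\ge i_0$, and assume $i_1\ge i_0$.

A \textit{lamp of level} $i\ge i_0$ is a triple $\lambda=(i,v,t)$ with $v\in\{0,1,2\}^k$ and $1\le t\le b_i$. Give the lamps of level $i$ distinct offsets
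$$o(\lambda)\in\{\sigma_{i-1},2\sigma_{i-1},\dots,3^kb_i\sigma_{i-1}\}.$$
The \textit{wall} of $\lambda$ is the following union of hyperplanes:
$$W_\lambda=\{a\in\Z^k: a_c\equiv(v_c-1)\sigma_i+o(\lambda)\!\!\pmod{3\sigma_i}\text{ for some }c\}.$$
To a cell $Q=\sigma_iz+\{0,\dots,\sigma_i-1\}^k$ of type $v$ we associate the \textit{chamber}
$$Q^\lambda=\Z^k\cap\prod_{c=1}^k\big[(z_c-1)\sigma_i+o(\lambda),\,(z_c+2)\sigma_i+o(\lambda)\big).$$
For fixed $\lambda$ the chambers partition $\Z^k$. The chamber $Q^\lambda$ lies in $Q^+$ and contains the $\sigma_i/2$-neighbourhood of $Q$. Also $d(Q,W_\lambda)\ge\sigma_i/2$.

If $\{a_c=s\}$ is a hyperplane of a lamp of level $i$, then $s$ is divisible by $\sigma_{i-1}$ but not by $\sigma_i$, and $s$ modulo $\sigma_i$ determines the lamp. So no hyperplane belongs to two lamps.

\begin{Def}
The vertices of the graph $U$ are the pairs $(a,\eta)$, where $a\in\Z^k$ and $\eta$ is a finitely supported function from the lamps to $\Z/2$. We join $(a,\eta)$ to $(a',\eta)$ if $|a-a'|=1$. We join it to $(a,\eta')$ if $\eta,\eta'$ differ at exactly one lamp $\lambda$ and $a\in W_\lambda$.
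\end{Def}

\begin{Lem}\label{L:metric}
Let $D$ be the largest of $|a-a'|$ and the numbers $d(a,W_\lambda)$ with $\eta(\lambda)\ne\eta'(\lambda)$. Then
$$D\le d_U((a,\eta),(a',\eta'))\le8k(D+1).$$
\end{Lem}

\begin{proof}
A path must visit the wall of each lamp that it switches, which gives the first inequality. For the second, go a distance $D$ from $a$ and back in each of the $2k$ coordinate directions, switching lamps as required, and then go to $a'$. At most $k(2D+1)$ lamps are switched.
\end{proof}

\begin{Lem}\label{L:growth}
The graph $U$ has polynomial growth in case (a), and growth $O(r^k(\log2r)^A)$ with $A=4\cdot3^kM$ in case (b). Its asymptotic dimension and asymptotic Assouad--Nagata dimension are $k$.
\end{Lem}

\begin{proof}
Let $r$ be large and let $i$ be minimal with $\sigma_{i-1}>2r$. An $r$-ball in $\Z^k$ meets the walls of at most $k$ lamps of level $\ge i$. There are at most $3^kM2^i$ lamps of lower level. So an $r$-ball in $U$ has at most $(2r+1)^k2^{k+3^kM2^i}$ vertices. Since $\sigma_{i-2}\le2r$, we have $2^i\le4\log2r$ in case (a) and $2^i\le4\log\log2r$ in case (b). This gives the growth bounds.

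For $s\ge1$, cover $\Z^k$ by sets of diameter $O(s)$ so that each $s$-ball meets at most $k+1$ of them. Cover $U$ by the $2s$-components of their preimages. Each $s$-ball in $U$ meets at most $k+1$ of these. Within a component over a set $V$, only lamps with $d(V,W_\lambda)\le2s$ vary. By Lemma \ref{L:metric} the component has diameter $O(s)$. Thus both dimensions are at most $k$. They are at least $k$ since $U$ contains $\Z^k$ isometrically.
\end{proof}

\begin{Def}
A \textit{labelling} of $X$ assigns to each cell $Q$ of level $i\ge i_0$ a function $\ell_Q:X_Q\to\{0,1\}^{b_i}$ that is constant on pieces. It \textit{separates at level $i$ beyond distance $D$} if the following holds. Whenever $Q$ has level $i$ and $x,y\in X_Q$ satisfy $d(x,y)>D$, there is a cell $Q'\supseteq Q$ with $\ell_{Q'}(x)\ne\ell_{Q'}(y)$.
\end{Def}

\begin{Lem}\label{L:label}
A labelling determines a $32k$-Lipschitz map $F:X\to U$ with $F(x_0)=(0,0)$. If it separates at level $i$ beyond distance $D$, then $d(x,y)>D$ implies $d(Fx,Fy)\ge\sigma_i/2$.
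\end{Lem}

\begin{proof}
For $\lambda=(i,v,t)$ let $\eta_x(\lambda)$ be the $t$-th digit of $\ell_Q(x)$, where $Q^\lambda$ is the chamber containing $f(x)$. Put $F(x)=(f(x),\eta_x-\eta_{x_0})$.

We claim that $\eta_x(\lambda)\ne\eta_y(\lambda)$ implies $d(f(x),W_\lambda)\le3d(x,y)$. If $d(x,y)>\sigma_i$, this holds because every point is within $3\sigma_i$ of $W_\lambda$. If $d(x,y)\le\sigma_i$, then $f(x)$ and $f(y)$ lie in different chambers, since otherwise $x$ and $y$ would lie in one piece. Hence $d(f(x),W_\lambda)\le|f(x)-f(y)|$, and the claim follows. It shows that $\eta_x-\eta_{x_0}$ is finitely supported. By Lemma \ref{L:metric}, $F$ is $32k$-Lipschitz.

Now let $d(x,y)>D$. We may assume $|f(x)-f(y)|\le\sigma_i/2$. Then $x,y\in X_Q$, where $Q$ is the cell of level $i$ containing $f(x)$. Their labels differ at some $Q'\supseteq Q$. Let $\lambda$ be the lamp corresponding to a digit where they differ. Both $f(x)$ and $f(y)$ lie in $(Q')^\lambda$, so $\eta_x(\lambda)\ne\eta_y(\lambda)$. Since $d(f(x),W_\lambda)\ge\sigma_i/2$, Lemma \ref{L:metric} finishes the proof.
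\end{proof}

It therefore suffices to find labellings that separate at infinitely many levels $i$ beyond distances $D_i$, where neither the levels nor the $D_i$ depend on $X$. Labels of level less than $i_1$ are taken constant.

\begin{Thm}\label{T:real}
For every real $\rho\ge1$ there is a graph of polynomial growth and of asymptotic Assouad--Nagata dimension $\lfloor\rho\rfloor$ in which every metric space of growth $O(r^\rho)$ embeds coarsely.
\end{Thm}

\begin{proof}
Write $\rho=k+\alpha$ with $0\le\alpha<1$, and take $U$ of type (a) with $M>2p\rho$. Let $Q$ have level $i\ge i_1$. By Lemma \ref{L:pieces}, a piece of $X_Q$ is within distance $R_{i+1}$ of at most
$$C(2R_{i+1})^\rho=C2^\rho\sigma_i^{2p\rho}<\sigma_i^M=2^{b_i}$$
others. So we can label the pieces greedily, in such a way that pieces within distance $R_{i+1}$ have different labels.

This labelling separates at level $i$ beyond distance $R_i$. Indeed, suppose $x,y\in X_Q$ and $R_j<d(x,y)\le R_{j+1}$ with $j\ge i$. Let $Q'\supseteq Q$ be the cell of level $j$. Then $x$ and $y$ lie in different pieces of $X_{Q'}$, and these have different labels.
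\end{proof}

In case (b) there are far too few labels for a greedy choice. Instead we divide the points evenly among the labels, one level after another.

\begin{Lem}\label{L:balance}
Let $w(P,a)\in[0,w]$, where $P$ ranges over a finite set and $a$ over a set with at most $n$ elements. Suppose that $\sum_Pw(P,a)\le Tw$ for all $a$. Then the $P$ can be coloured with $T$ colours so that, for every $a$, each colour class has total weight at most $w(2+\log(nT))$.
\end{Lem}

\begin{proof}
Colour independently and uniformly. Let $S$ be the weight of a given colour at a given $a$. Since $2^t\le1+t$ on $[0,1]$, we have $\mathbb E2^{S/w}\le e$. So the bound fails with probability at most $e/(4nT)$. Now sum over the at most $nT$ cases.
\end{proof}

\begin{Thm}\label{T:universal}
There is a graph $U_k$ of growth $O(r^k(\log 2r)^{A})$, for some $A=A(k)$, in which every metric space of growth $O(r^k)$ embeds coarsely. Its asymptotic dimension and its asymptotic Assouad--Nagata dimension are equal to $k$.
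\end{Thm}

\begin{proof}
Here $\alpha=0$. Put $E=3k+8$ and let $U_k$ be the graph of type (b) with $M=4E+2$. Lemma \ref{L:growth} gives its growth and dimensions. Write
$$\tau_i=\log\sigma_i,\qquad T_i=\tau_i^{2E+1}.$$
Then $\tau_{i+1}=\tau_i^2$ and $2^{b_i}=T_i^2$. We regard a label of level $i$ as a pair, consisting of a \textit{first} and a \textit{second} label with $T_i$ possible values each.

By Theorem \ref{T:fibres} and Lemma \ref{L:pieces}, we may assume that a piece of level $i\ge i_1$ meets each fibre of $f$ in at most $\tau_i^{E-2}$ points. We may also assume that $2+\log((5\sigma_i)^kT_i)\le\tau_i^2$.

\smallskip
\textit{First labels.} By downward induction on $i\ge i_1$ we arrange:

\smallskip
$(*_i)$ If $Q$ has level $i$ and $a\in Q^+$, then at most $\tau_i^E$ points of $f^{-1}(a)$ have any given sequence of first labels at the cells $Q'\supseteq Q$.

\smallskip
When $\tau_i\ge|X|$, constant labels will do. Assume $(*_{i+1})$ and let $Q$ have level $i$. Sort the pieces of $X_Q$ into classes according to their first labels at the cells strictly containing $Q$. Each class contains at most $\tau_{i+1}^E\le T_i$ points of each fibre. Apply Lemma \ref{L:balance} to each class, with $w(P,a)=|P\cap f^{-1}(a)|$ for $a\in Q^+$, and with $w=\tau_i^{E-2}$, $T=T_i$. Taking the colours as first labels gives $(*_i)$.

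\smallskip
\textit{Second labels.} Choose $i_1<i_2<\cdots$ increasing so fast that, for $i=i_m$ and $n=i_{m+1}-1$, we have $n>i$ and $(5\sigma_i)^k\le\tau_n$. We treat each range of levels $[i,n]$ separately.

Fix a cell $Q_*$ of level $n$. Call the pieces of $X_{Q_*}$ \textit{sheets}, and call the cells of level $i$ in $Q_*$ \textit{small}. A sheet \textit{visits} a small cell $V$ if it meets $X_V$. For each cell $Q\subseteq Q_*$ of level at least $i$ we will give every sheet a second label at $Q$. Points of $X_Q$ inherit the label of their sheet, so it is constant on the pieces of $X_Q$.

Say that two sheets \textit{agree above $Q$} if they have the same first labels at all cells containing $Q_*$, and the same second labels at all cells $Q'$ with $Q\subsetneq Q'\subseteq Q_*$. Going down the levels we maintain:

\smallskip
$(**_j)$ If $Q\subseteq Q_*$ has level $j$ and $V\subseteq Q$ is small, then in each class of sheets that agree above $Q$, at most $T_j$ visit $V$.

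\smallskip
For $j=n$ this follows by summing $(*_n)$ over $a\in V^+$, since $(5\sigma_i)^k\tau_n^E\le T_n$. Assume $(**_j)$ with $j>i$, and let $Q$ have level $j$. Apply Lemma \ref{L:balance} to each class with $w=1$ and $T=T_j$, where a sheet has weight $1$ at the small cells $V\subseteq Q$ that it visits and weight $0$ at the others. Take the colours as second labels at $Q$. The resulting bound is $\tau_j^2=\tau_{j-1}^4\le T_{j-1}$, which gives $(**_{j-1})$.

At level $i$ we have $Q=V$. By $(**_i)$ we can give distinct second labels at $V$ to the sheets of any one class that visit $V$.

Now suppose that $x,y\in X_V$ have the same labels at all cells containing $V$. Then they lie in the same sheet, so $d(x,y)\le R_n$. Hence, for every $m$, the labelling separates at level $i_m$ beyond distance $R_{i_{m+1}-1}$. Lemma \ref{L:label} completes the proof.
\end{proof}

\section{No universal space has growth $O(r^k)$.}

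\begin{Thm}\label{T:lower}
There is a constant $C_k$ such that no metric space of growth $O(r^k)$ contains coarse copies of all connected graphs of growth at most $C_kr^k$.
\end{Thm}

\begin{proof}
We use finite graphs $G(m,r)$ of diameter about $r$ and volume about $r^k$ that branch at intervals of about $m$. A Baire category argument puts many of them, with very different $m$, in one ball of a universal space. We then show that each of them needs its own share of that ball.

\smallskip
\textit{The graphs.} Let $m\ge2$ and let $m^k$ divide $r$. For $k\ge2$ take the grid graph
$$\{1,\dots,r/m\}^k\times\{1,\dots,m^{k-1}\}$$
and replace each edge by a path of length $m$. This is $G(m,r)$. We call the $r^k/m$ original vertices \textit{nodes} and the paths \textit{long edges}. For $k=1$ take a path with vertices $0,\dots,4r$, and attach a path of length $m$ at each of the $r/m$ vertices $2m,6m,10m,\dots$. In both cases the diameter is $O(r)$, and balls of radius $s\ge1$ have $O(\min(s,r)^k)$ vertices. The constants depend only on $k$.

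Put $r_j=(j!)^k$ and $\Omega=\prod_{j\ge2}\{2,\dots,j\}$. For $\omega\in\Omega$ let $X_\omega$ be the ray $\mathbb N$ with a vertex of $G(\omega_j,r_j)$ glued to $r_j$ for each $j$. Since $r_{j+1}\ge3r_j$, an $s$-ball meets at most one of these graphs with $r_j>s$. So every $X_\omega$ has growth at most $C_ks^k$.

Suppose that $U$ has growth at most $As^k$ and that there are coarse embeddings $F_\omega:X_\omega\to U$ for all $\omega$. Fix $u_0\in U$. For each $\omega$ there is an integer $L$ such that $F_\omega$ is $L$-Lipschitz, is at most $L$-to-one, and satisfies $d(F_\omega(0),u_0)\le L$. By Baire's theorem one $L$ works on a non-meagre set $\Omega_0$. From now on $c>0$ and the implied constants depend only on $k,A,L$.

Fix a large integer $t$. We choose numbers
$$s_1<n_1<m_1<s_2<\dots<s_t<n_t<m_t<s_{t+1}$$
in this order, each large in terms of $k,A,L,t$ and its predecessors. If $n_i$ is large enough, then the set $\Omega_i$ of those $\omega\in\Omega_{i-1}$ for which
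\begin{equation}\label{E:sep}
d(x,y)\ge n_i\ \Longrightarrow\ d(F_\omega x,F_\omega y)>2s_i
\end{equation}
is non-meagre. The final set $\Omega_t$ is dense in some open subset of $\Omega$. So for large $j$ each $m_i$ occurs as $\omega_j$ for some $\omega\in\Omega_t$.

Thus for arbitrarily large $r$ there are a ball $B\subset U$ with $|B|=O(r^k)$ and maps
$$F_i:G(m_i,r)\to B,\qquad i=1,\dots,t,$$
which are $L$-Lipschitz, are at most $L$-to-one, and satisfy \eqref{E:sep}.

\smallskip
\textit{The case $k\ge2$.} Fix $i$ and write $m=m_i$ and $N=r^k/m$. Choose $\delta$ with $LA(2\delta)^k=1/4$. The open $m/2$-balls about the nodes are disjoint and have at least $m/2$ vertices each. If a node maps into $B(u,\delta r)$ and $r$ is large, its $m/2$-ball maps into $B(u,2\delta r)$. Hence at most $N/2$ nodes map into any $\delta r$-ball. The images of two random nodes are therefore at mean distance at least $\delta r/2$.

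Join the two nodes by correcting their coordinates in order. A given long edge is used with probability at most $(r/m)/N=r^{1-k}$. Let $|e|$ be the distance between the images of the ends of a long edge $e$. It follows that
$$\sum_e|e|\ge\delta r^k/2 .$$
For each $e$ and each integer $0\le h\le|e|/L$, select a point of $F_i(e)$ whose distance from the image of the initial node lies in $[hL,(h+1)L)$. Let $Z_i\subset B$ be the set of selected points. A point lies in the images of at most $(2k+2)L$ long edges, so $|Z_i|\ge cr^k$.

Let $i<i'$ and $s=s_{i+1}$. By \eqref{E:sep}, the preimage of an $s$-ball under $F_{i'}$ has diameter less than $m_{i'}$, so it meets $O(1)$ long edges. Each of them has $O(s)$ selected points in the ball. Thus an $s$-ball contains $O(s)$ points of $Z_{i'}$. On the other hand $s$ is much larger than $Lm_i^k$, so the image of $F_i$ is covered by $O((r/s)^k)$ balls of radius $s$. Hence
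$$|Z_i\cap Z_{i'}|=O(r^ks^{1-k}),$$
which is at most $r^k/t^2$ by the choice of $s$. So $|B|\ge(ct-1)r^k$, a contradiction for large $t$.

\smallskip
\textit{The case $k=1$.} For $s\ge1$ let $\Pi(s)$ be the maximum of $\sum_V(\diam V-s)$ over all families, possibly empty, of $L$-connected sets $V\subset B$ at mutual distance at least $s$. Then $0\le\Pi(s)\le L|B|=O(r)$. To reach a contradiction for large $t$ it suffices to show that
\begin{equation}\label{E:gain}
\Pi(s_i)\ge\Pi(s_{i+1})+\frac r{4LA}.
\end{equation}
Write $s,n,m,F$ for $s_i,n_i,m_i,F_i$, and $S=s_{i+1}$.

A \textit{tripod} is the $m$-ball $Y$ about one of the $r/m$ branch vertices. Removing the open $n$-ball about its centre leaves three \textit{arms}. The images of all the arms are $L$-connected, and by \eqref{E:sep} they are more than $s$ apart. Each has at least $m/(2L)$ points, and hence diameter at least $m/(2LA)$. Let $d_1\ge d_2\ge d_3$ be these diameters for the arms of $Y$. Then $\diam F(Y)\le d_1+d_2+2Ln$, so
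\begin{equation}\label{E:arms}
\sum_{l=1}^3(d_l-s)\ge\diam F(Y)+\frac m{2LA}-2Ln-3s .
\end{equation}

Take a family attaining $\Pi(S)$. Assign $Y$ to a member $V$ if $d(F(Y),V)\le s$. Since $S>2Lm+2s$, a tripod is assigned to at most one member. Fix $V$, with $q$ assigned tripods. Choose $u,v\in V$ with $d(u,v)=\diam V$ and put $h=d(u,\cdot)$. For each assigned $Y$, delete from $[0,\diam V]$ the open interval
$$\big(\min h(F(Y))-s,\ \max h(F(Y))+s\big).$$
At most $q+1$ closed intervals remain. Let $I$ be one of them with length $|I|>2L$. An $L$-chain from $u$ to $v$ in $V$ contains a subchain in $h^{-1}(I)$ of diameter at least $|I|-2L$. Replace $V$ by these subchains, one for each such $I$. Since $S\ge2L+s$, the sum of the quantities $\diam-s$ over the subchains is at least
$$(\diam V-S)-\sum_{Y\text{ assigned to }V}\big(\diam F(Y)+3s+2L\big).$$

The subchains for all $V$, together with the images of all the arms, are at mutual distance at least $s$. By \eqref{E:arms},
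$$\Pi(s)\ge\Pi(S)+\frac rm\Big(\frac m{2LA}-2Ln-6s-2L\Big).$$
As $m$ is large, this gives \eqref{E:gain}.
\end{proof}

\section{Euclidean spaces and products of trees.}

We keep the notation $X,f,X_Q,R_i,i_1$ of Section 3. Again it suffices to treat finite $X$ with uniform bounds. The targets below are proper and homogeneous, so the image of the base point can be fixed afterwards.

\begin{Thm}\label{T:euclid}
Every metric space of growth $O(r^k)$ embeds coarsely in $\R^{2k+1}$.
\end{Thm}

\begin{proof}
Put $\epsilon=1/(4k+4)$, $\sigma_i=2^{(8k+8)^i}$ and $\delta_i=\sigma_i^\epsilon=\sigma_{i-1}^2$. For a cell $Q$ of level $i\ge i_1$ let $\phi_Q(a)=\max(0,1-d(a,Q)/\sigma_i)$. At most $3^k$ of the functions of level $i$ are nonzero at any point. We will choose a vector in $[0,1]^{k+1}$ for each piece of each $X_Q$. Let $v_Q(x)$ be the vector of the piece containing $x$, and $0$ if $x\notin X_Q$. Put
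$$h_i(x)=2^{-i}\sigma_i\sum_{Q\text{ of level }i}\phi_Q(f(x))\,v_Q(x),\qquad F=\Big(f,\sum_{i\ge i_1}h_i\Big).$$

Each function $\phi_Q(f(x))v_Q(x)$ is $3/\sigma_i$-Lipschitz. This is clear for pairs with $d(x,y)>\sigma_i/3$. For closer pairs, either $\phi_Q\circ f$ vanishes at both points or they lie in the same piece. So $h_i$ is $O(2^{-i})$-Lipschitz, and $F$ is Lipschitz whatever the vectors are. Also the image of $\sum_{j<i}h_j$ has diameter at most $3^k\sigma_{i-1}\le\delta_i$.

Take the vectors of level $i$ to be zero when $R_i\ge\diam X$. We fix the others by downward induction on $i$, choosing them independently and uniformly. Call a pair $x,y$ \textit{critical} if $R_i<d(x,y)\le R_{i+1}$ and $|f(x)-f(y)|\le\delta_i$. Its bad event is
$$\Big|\sum_{j\ge i}(h_j(x)-h_j(y))\Big|\le2\delta_i .$$
Let $Q$ be the cell of level $i$ containing $f(x)$. The vector $v_Q(x)$ has coefficient $2^{-i}\sigma_i$ in $h_i(x)$. By Lemma \ref{L:pieces} it does not occur in $h_i(y)$. So the bad event has probability at most
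$$(2^{i+2}\delta_i/\sigma_i)^{k+1}\le\sigma_i^{-(k+1)(1-2\epsilon)}=\sigma_i^{-k-1/2}.$$
Each event involves at most $2\cdot3^k$ vectors. By Theorem \ref{T:fibres}, up to factors polylogarithmic in $\sigma_i$, a piece has at most $\sigma_i^k$ points and a point lies in at most $\delta_i^k$ critical pairs. So an event has at most $\sigma_i^{k+(k+1)\epsilon}=\sigma_i^{k+1/4}$ neighbours. By the local lemma all the bad events can be avoided. Then $R_i<d(x,y)\le R_{i+1}$ implies $|F(x)-F(y)|\ge\delta_i$.
\end{proof}

We use the following model of the binary ($3$-regular) tree $T$. A vertex is a pair $(h,w)$, where $h\in\Z$ is its \textit{height} and $w:\Z\cap(-\infty,h]\to\{0,1\}$ is finitely supported. It is joined to $(h+1,w')$ when $w'$ extends $w$. The \textit{horocyclic product} is the subspace of $T^{k+1}$ where the heights sum to zero. For $k=1$ it is quasi-isometric to the lamplighter group \cite{W}.

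\begin{Thm}\label{T:trees}
Every metric space of growth $O(r^\rho)$ with $\rho<k+1$ embeds coarsely in the horocyclic product of $k+1$ binary trees, and hence in their direct product. In particular, for $\rho<2$ it embeds coarsely in the lamplighter group $\Z_2\wr\Z$.
\end{Thm}

\begin{proof}
We may assume $\rho\ge k$. Let $\sigma_i=2^{2^i}$. We use the levels $i\ge i_1$ with $R_i<\diam X$. For $c=0,\dots,k$ tile $\R^k$ by half-open cubes of side $\sigma_i$, shifted by $c\sigma_i/(k+1)$ in every coordinate. We call them \textit{$c$-cubes}. Here a piece means a $\sigma_i$-component of the preimage of a $c$-cube under $f$. By Lemma \ref{L:pieces} it has diameter at most $R_i$.

Let $\psi_{i,c}(a)$ be the distance from $a$ to the boundary of its $c$-cube. There are $k$ coordinates and $k+1$ tilings, so $\max_c\psi_{i,c}\ge\sigma_i/(2k+2)$. Hence the functions $\phi_{i,c}=\psi_{i,c}/\sum_{c'}\psi_{i,c'}$ are $O(1/\sigma_i)$-Lipschitz.

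Put $\epsilon=1/(10k+10)$ and $A_i=\theta^i\sigma_i$, where $\theta=\theta(k)>0$ is small. Choose integers $h_0(x),\dots,h_k(x)$ with sum zero such that $h_c(x)$ is within $k+1$ of
$$\sum_iA_i\Big(\phi_{i,c}(f(x))-\frac1{k+1}\Big).$$
Each $h_c$ is Lipschitz. On a cube of level $i$, the terms of higher level vary by $O(\theta A_i)$ in total, and those of lower level by $O(\sigma_{i-1})$. So for each $c$-cube $P$ of level $i$ there is a number $\beta_P$ with
\begin{equation}\label{E:height}
|h_c(x)-\beta_P-A_i\phi_{i,c}(f(x))|\le\epsilon A_i\quad\text{whenever }f(x)\in P .
\end{equation}

Fix $i$ and $c$, and consider the pieces of all the $c$-cubes together. Give them binary words of one length $O(\log R_{i+1})=O(2^i)$, beginning and ending with $1$. By a greedy choice, distinct pieces within distance $R_{i+1}$ get distinct words. Write the word of a piece over $P$ at consecutive positions of the progression $2^i+2^{i+1}\Z$, inside the interval $[\beta_P+4\epsilon A_i,\beta_P+5\epsilon A_i]$. There is room for this when $i_1$ is large, and the progressions for different $i$ are disjoint. Let $w_c(x):\Z\to\{0,1\}$ carry the words of the pieces containing $x$, one for each level, and vanish elsewhere. Let $F_c(x)\in T$ consist of $h_c(x)$ and the restriction of $w_c(x)$.

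Suppose that $w_c(x)$ and $w_c(y)$ differ at a position $q\le\min(h_c(x),h_c(y))$ of level $i$, say with $w_c(x)(q)=1$. By \eqref{E:height}, $h_c(x)-q\le A_i\le\sigma_i$ and $\phi_{i,c}(f(x))\ge3\epsilon$. The points $x,y$ lie in different pieces. So either $d(x,y)>\sigma_i$, or $f(y)$ lies outside the $c$-cube of $f(x)$. In both cases $\sigma_i=O(d(x,y))$. Thus $F_c(x)$ and $F_c(y)$ agree at all positions below $h_c(x)-O(d(x,y))$, and $F_c$ is Lipschitz.

Finally let $R_i<d(x,y)\le R_{i+1}$, and choose $c$ with $\phi_{i,c}(f(x))\ge10\epsilon$. The level $i$ words of $x$ and $y$ are distinct, have equal length, and begin and end with $1$. So $w_c(x)$ and $w_c(y)$ differ at some position $q$ occupied by the word of $x$. By \eqref{E:height}, $q\le h_c(x)-4\epsilon A_i$. Whether or not $h_c(y)\ge q$, it follows that $d(F_cx,F_cy)\ge4\epsilon A_i$. This tends to infinity with $i$.
\end{proof}

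\begin{Ex}
Neither $\R^{2k}$ nor $T^k$ suffices for growth $O(r^k)$. Let $\Sigma$ be the $k$-skeleton of the $(2k+2)$-simplex. By the van Kampen--Flores theorem \cite[Thm.~5.1.1]{M}, every continuous map $\Sigma\to\R^{2k}$ identifies two points lying in disjoint faces. The same holds for maps to $T^k$, which embeds topologically in $\R^{2k}$.

Let $G_r$ be the $1$-skeleton of the $r$-fold edgewise subdivision of $\Sigma$. Its $s$-balls have $O(\min(s,r)^k)$ vertices, and disjoint faces of $\Sigma$ are at distance at least $r/(k+1)$ in it. Gluing $G_{3^j}$ to the vertex $3^j$ of a ray, for each $j$, gives a graph of growth $O(s^k)$. An $L$-Lipschitz map from this graph to $\R^{2k}$ or $T^k$ extends over each subdivided $\Sigma$ by geodesic coning, and the small simplices have images of diameter $O(L)$. So arbitrarily distant vertices have images at distance $O(L)$, and the map is not a coarse embedding.
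\end{Ex}

\section{Discussion and questions}

By Theorems \ref{T:universal} and \ref{T:lower}, the growth of a universal space must exceed $r^k$ by an unbounded factor, and a power of $\log r$ is enough. We have not determined the exact factor. The proof of Theorem \ref{T:lower} gives no rate, because the lower control of a coarse embedding may grow arbitrarily slowly.

\begin{Qu}
For which functions $\kappa$ does some space of growth $O(r^k\kappa(r))$ contain coarse copies of all spaces of growth $O(r^k)$?
\end{Qu}

When $\rho$ is not an integer, the graph of Theorem \ref{T:real} has the optimal dimension, but our bound on its growth exponent is much larger than $\rho$.

\begin{Qu}
Let $\rho>1$ be a non-integer. Is there a space of growth $r^{\rho+o(1)}$ in which all spaces of growth $O(r^\rho)$ embed coarsely? Do they all embed coarsely in $\R^{2\lfloor\rho\rfloor+1}$?
\end{Qu}

\end{document}
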